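\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}} \def\F{\mathbb{F}}
\def\P{\mathbb{P}} \def\cO{\mathcal{O}}
\def\cF{\mathcal{F}} \def\cL{\mathcal{L}}
\def\Fil{\mathrm{Fil}} \def\dR{\mathrm{dR}} \def\alg{\mathrm{alg}}
\def\Gal{\mathrm{Gal}} \def\NS{\mathit{NS}}

\title{The surfaces related to sums of consecutive $p$-th powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The identity $3^3+4^3+5^3=6^3$ is the best known solution of
\begin{equation}\label{mkl}
m^p+(m+1)^p+\dots+(m+k-1)^p=l^p .
\end{equation}
For $p=3$ this equation has a long history; see \cite{BPS}. Kuwata and Top \cite{KT} treated that case as an algebraic surface. They found a $K3$ surface whose N\'eron-Severi lattice has rank $20$ and determinant $-48$. Their main theorem counts its points over finite fields: apart from the contribution of divisors, the zeta function is given by one Hecke character.

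We take up the same questions for \emph{every odd prime} $p$. In the variables $x=k$, $y=2m+k-1$, $z=2l$ of \cite{KT}, equation \eqref{mkl} reads
\begin{equation}\label{xyz}
z^p=g(x,y):=\frac{2^p}{p+1}\Bigl(B_{p+1}\bigl(\tfrac{y+x+1}2\bigr)-B_{p+1}\bigl(\tfrac{y-x+1}2\bigr)\Bigr),
\end{equation}
with $B_{p+1}$ the Bernoulli polynomial. Let $S_0\subset\P^3$ be the projective closure, which has degree $p+1$, and let $S$ be its minimal resolution. We prove that the Picard number of $S$ is
\[
2p^2-2p+2+r(p-1),\qquad
r=\begin{cases}3&\text{if }p=3,\\ 5&\text{if }p=7,\\ 4&\text{otherwise,}\end{cases}
\]
and for $p\ge5$ we give generators of the N\'eron-Severi group over $\Z$. We then decompose the transcendental cohomology into explicit pieces. With one exception for $p=7$, these are absolutely irreducible over every number field containing the $p$-th roots of unity. This gives the factorization of the Hasse-Weil zeta function according to the irreducible constituents of $H^2$. It also shows that $p=3$ is the only case in which Hecke characters suffice. We do not treat composite exponents, nor the analytic continuation of the factors.

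For $p\ge5$ the surface is of general type, so the elliptic fibrations of \cite{KT} are not available. Shioda's algorithm \cite{Sh} for equations with four monomials does not apply to \eqref{xyz} either. We know of no earlier determination of these Picard numbers. Our method is to reduce modulo the exponent $p$ itself. The reduction is a Zariski surface \cite{BL} whose $H^2$ is spanned by visible curves, and the Hodge filtration can be computed to first order in terms of these curves.

Several ingredients have precedents. The Hodge filtration as an obstruction to lifting divisors goes back to Berthelot and Ogus \cite{BO}; Costa and Sert\"oz \cite{CS} use it to bound Picard numbers of individual surfaces by computer. Supersingular reduction was applied to Fermat surfaces in \cite{SSvL}. For curves, the concentration of the cohomology of a $p$-cyclic cover at critical points appears in work of Coleman and McCallum \cite{CM}.

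Section 2 collects elementary facts, and section 3 contains the $p$-adic computation. The N\'eron-Severi group is found in section 4 and the transcendental part is decomposed in section 5. Section 6 gives the number of points and the zeta function (Theorem~\ref{main}).

\section{Elementary properties of $S_0$}

\subsection{The equation and its symmetries}
Put $\beta_e=(2-2^e)B_e=2^eB_e(\frac12)$, so that $\beta_2=-\frac13$, $\beta_4=\frac7{15}$, $\beta_6=-\frac{31}{21}$. Expanding \eqref{xyz} gives
\[
g=\sum_{\substack{i+j+e=p-1\\ i,j,e\ \mathrm{even}}}\frac{p!\,\beta_e}{(i+1)!\,(j+1)!\,e!}\,x^{i+1}y^{j+1}.
\]
Thus $g$ is symmetric, and odd in each variable. From its meaning as a sum of powers,
\begin{equation}\label{diff}
g(1,y)=y^p,\qquad g(x+1,y)-g(x-1,y)=(y+x)^p+(y-x)^p .
\end{equation}
By the von Staudt-Clausen theorem,
\begin{equation}\label{Q}
g=xy\,h,\qquad h=x^{p-1}+y^{p-1}-1+p\,Q(x,y),
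\end{equation}
where $Q=\sum c_{ij}x^iy^j$ has $p$-integral coefficients and $i,j\in\{0,2,\dots,p-3\}$. By \eqref{diff}, $Q$ vanishes on the lines $x=\pm1$ and $y=\pm1$. If $2\le e\le p-3$ and $i+j\equiv-e\bmod(p-1)$, then
\begin{equation}\label{cij}
c_{ij}\equiv-\frac{\beta_e}{e!}\,\varphi_e(i)\pmod p,\qquad
\varphi_e(i)=(i+2)(i+3)\cdots(i+e-1),
\end{equation}
with $\varphi_2=1$. Indeed, for $i+j=p-1-e$ one has $(p-1)!/(j+1)!\equiv-(i+e-1)!$, and for $i+j=2p-2-e$ both sides vanish.

As in \cite{KT}, the involutions
\[
\tau_1:(x,y,z)\mapsto(-x,y,-z),\quad \tau_2:(x,y,z)\mapsto(x,-y,-z),\quad \tau_3:(x,y,z)\mapsto(y,x,z)
\]
generate a dihedral group of order $8$. It commutes with $\sigma:z\mapsto\zeta z$, where $\zeta$ is a primitive $p$-th root of unity.

\subsection{Singularities}\label{sing}
Modulo $p$ the surface $S_0$ becomes
\[
Z^pW=XY(X^{p-1}+Y^{p-1}-W^{p-1}).
\]
This is smooth along $W=0$. Since $g_x\equiv y^p-y$ and $g_y\equiv x^p-x$, it has exactly one singular point above each $c\in\F_p^2$, and no others. Note also that the curves $x=0$, $y=0$, $h=0$ and the line at infinity are smooth and cross normally modulo $p$, hence in characteristic $0$.

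At the $2p-1$ points $c$ with $xy=0$, two of $x,y,h$ vanish, and the equation over $\Z_p$ is \'etale locally $\xi\eta=z^p$.

The other points form the set $C=(\F_p^*)^2$. For $x,y\in\Z_p$ the residue of $g(x,y)$ modulo $p^2$ depends only on $x,y$ modulo $p$, because $g_x,g_y$ vanish modulo $p$ there. Evaluating \eqref{Q} at Teichm\"uller representatives gives
\begin{equation}\label{modp2}
g(x,y)\equiv(xy)^p+p\,xy\,Q(x,y)\pmod{p^2}\qquad(x,y\in\Z_p).
\end{equation}
The Hessian of $g$ is a unit, so each $c\in C$ lifts to a unique critical point $\tilde c\in\Z_p^2$. The quadratic part of $g$ at $\tilde c$ is congruent to minus the product of the two coordinates. By Hensel's lemma there are \'etale local coordinates $\xi,\eta$ over $\Z_p$, vanishing at $\tilde c$, with
\begin{equation}\label{morse}
g=g(\tilde c)(1+\xi\eta),\qquad \frac{dx\wedge dy}{xy}\equiv-d\xi\wedge d\eta\pmod{(p,\xi,\eta)}.
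\end{equation}

Put $\pi=\zeta-1$ and choose $\varpi$ with $(1+\varpi)^p=1+p$. The valuations of $\varpi$ and $\pi$ are $1/p$ and $1/(p-1)$. Hence
\begin{equation}\label{varpi}
\varpi\not\equiv0,\qquad\varpi^2\equiv0\pmod\pi .
\end{equation}
Regard $Q$ as a function $C\to\F_p$. By \eqref{modp2}, $g(\tilde c)$ has a unique $p$-th root $z_c\in(1+\varpi)^{Q(c)}\Z_p^*$. For $c=(x,y)$,
\begin{equation}\label{zc}
z_c\equiv xy\,(1+\varpi Q(c))\pmod\pi .
\end{equation}
With $t=z/z_c$ the equation near $c$ becomes
\begin{equation}\label{model}
\xi\eta=t^p-1 .
\end{equation}
This is smooth in characteristic $0$. So $S_0$ has exactly $2p-1$ singular points, all of type $A_{p-1}$. They are $(u,0,0)$ and $(0,u,0)$, with $u$ a zero of $g_x(0,u)=2^pB_p(\frac{u+1}2)$. As these are rational double points, $S$ is simply connected and has the Betti number $b_2=p^3-p^2+p+1$ of a smooth surface of degree $p+1$.

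\subsection{Lines and other curves}\label{curves}
The plane $W=0$ cuts out $p+1$ concurrent lines, given by $(Y+X)^{p+1}=(Y-X)^{p+1}$. By adjunction any line has self-intersection $1-p$ on $S$. Let $\NS_0$ be the lattice spanned by the lines at infinity and the exceptional curves of $S\to S_0$. Then
\begin{equation}\label{triv}
\operatorname{rank}\NS_0=2p^2-2p+2,\qquad|\det\NS_0|=p^p\cdot p^{2p-1}.
\end{equation}
Each of these curves is preserved by $\sigma$.

There are also the lines $x=z=0$ and $y=z=0$. Further, each factor $\Phi$ of $h-(xy)^{p-1}$ gives $p$ curves
\[
L_{\Phi,i}:\quad\Phi=0,\quad z=\zeta^ixy\qquad(0\le i<p).
\]
The factors $x\pm1$, $y\pm1$ give $4p$ lines. For $p=7$ there are more factors. With $u=x^2+y^2-\frac73$ one has $h=u^3+4x^2y^2u+\frac{64}{27}$, and so
\begin{equation}\label{seven}
h-(xy)^6=\prod_{\omega^3=1}\Phi_\omega,\qquad\Phi_\omega=u+\tfrac43\omega-\omega^2x^2y^2 .
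\end{equation}
Here $\Phi_1=-(x^2-1)(y^2-1)$, and $\Phi_\omega\equiv-\omega^2(x^2-\omega)(y^2-\omega)\bmod7$. From now on $\omega\in\Z_7$ is the cube root of unity congruent to $4$.

\section{Reduction modulo $p$ and the Hodge filtration}

Let $H\subset H^2(S_{\overline\Q},\Q_p(1))$ be the orthogonal complement of $\NS_0$. Its dimension is $(p-1)^3$. Let $K$ be any finite extension of $\Q_p(\zeta,\varpi)$ over which the curves above and generators of $\NS(S)$ are defined. Write $G_K=\Gal(\overline K/K)$.

\subsection{A smooth model}\label{smooth}
The scheme \eqref{model} over $\cO_K$ has a standard simultaneous resolution. It is covered by affine planes with coordinates $\xi_i,\eta_i$ for $0\le i<p$, where
\[
\xi_i\eta_i=t-\zeta^i,\quad \xi=\xi_i\prod_{a<i}(t-\zeta^a),\quad
\eta=\eta_i\prod_{a>i}(t-\zeta^a),\quad \xi_i\eta_{i-1}=1 .
\]
The generic fibre is unchanged. The singular point of the special fibre is replaced by a chain of projective lines $E_1,\dots,E_{p-1}$, with $\xi_i$ a coordinate on $E_i$. The closure $L_i$ of the curve $\xi=0$, $t=\zeta^i$ of the generic fibre has equation $1$, $\xi_i$ or $t-\zeta^i$ in the $a$-th chart, according as $a<i$, $a=i$ or $a>i$. Hence
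\begin{equation}\label{deg}
L_i\cdot E_i=1,\qquad L_i\cdot E_{i+1}=-1,\qquad L_i\cdot E_a=0\ \text{ otherwise}.
\end{equation}
The same charts, with $z$ in place of every $t-\zeta^a$, resolve $\xi\eta=z^p$.

Gluing these resolutions as in \cite{Ar}, we obtain a smooth proper algebraic space over $\cO_K$ with generic fibre $S_K$. Its completion is a smooth proper formal scheme with generic fibre $S_K^{\rm an}$; see \cite[proof of Thm.~2.4]{CLL}. The special fibre $\bar S$ contains $p^2(p-1)$ exceptional curves and $p+1$ lines at infinity. Their intersection matrix is nondegenerate and their number is $b_2$. So they form a basis of $H^2_{\rm cris}(\bar S)[1/p]$.

We use the following facts.
\begin{enumerate}
\item[(a)] $H^2(S_{\overline K},\Q_p)$ is crystalline. Its filtered $\phi$-module is $H^2_{\rm cris}(\bar S)[1/p]$, with the Hodge filtration on $H^2_{\rm cris}(\bar S)\otimes K=H^2_\dR(S_K)$ \cite[Thm.~1.1]{BMS}. The last identification respects cup products and classes of divisors \cite{BO}.
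\item[(b)] The rigid cohomology of a closed subscheme of $\bar S$ is, functorially, the de Rham cohomology of its tube. For $\bar S$ itself it is crystalline cohomology tensored with $K$ \cite{Be}.
\item[(c)] Subquotients of crystalline representations are crystalline. On such representations $D_{\rm cris}$ is exact and fully faithful, and the Hodge and Newton polygons have the same end point \cite{Fo}.
\end{enumerate}

For a subquotient $V$ of $H$ or $H\oplus H$, put $M(V)=D_{\rm cris}(V)^{\phi=1}$. By (a), $M(H)$ is the $\Q_p$-span of the exceptional curves above the points of $C$, and it spans $D_{\rm cris}(H)$. We keep the numbering $\Fil^0\supset\Fil^1\supset\Fil^2$ of $H^2_\dR$. By (c), the filtration of $M(V)\otimes K$ satisfies
\begin{equation}\label{wa}
\dim\Fil^1+\dim\Fil^2=\dim M(V)=\dim V .
\end{equation}
Moreover, $G_K$ acts trivially on $V$ if and only if $\Fil^1$ is everything.

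The tube of the chain above $c\in C$ is a copy of
\[
\Omega=\{\xi\eta=t^p-1,\ |\xi|<1,\ |\eta|<1\}.
\]
By (b), taking degrees on the $E_i$ identifies $H^2_\dR(\Omega)$ with $K^{p-1}$. Let $M_0$ correspond to $\Q_p^{p-1}$. Restriction to the tubes then gives $M(H)\cong M_0^C$, and the cup product is the orthogonal sum of copies of one form on $M_0$.

The automorphism $\sigma$ preserves $M(H)$ and acts on every tube by $t\mapsto\zeta t$. It acts nontrivially on $H$, since it moves the regular form $dx\wedge dy/z^2$. As $\dim M_0=p-1$, it follows that $M_0$ is a line over the field
\[
F=\Q_p[\sigma]/(1+\sigma+\dots+\sigma^{p-1})\cong\Q_p(\zeta).
\]
Fix a generator. Then $H$ is an $F$-linear representation of $G_K$, and
\[
M(H)=F^C,\qquad M(H)\otimes_{\Q_p}K=\bigoplus_{\nu=1}^{p-1}H_\nu,\qquad H_\nu=K^C,
\]
where $\sigma$ acts on $H_\nu$ as $\zeta^\nu$. The cup product pairs $H_\nu$ with $H_{p-\nu}$ by a nonzero multiple of $\langle f,f'\rangle=\sum_cf(c)f'(c)$.

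\subsection{The filtration to first order}

\begin{lemma}\label{gauss}
Let $1\le\nu\le p-1$ and $P\in\Z_p[[\xi,\eta]]$. In $H^2_\dR(\Omega)$, the class of $P\,t^{\nu-p}d\xi\wedge d\eta$ is that of $t^{\nu-p}d\xi\wedge d\eta$ times an element of $P(0,0)+p\Z_p$.
\end{lemma}

\begin{proof}
Put $\alpha_{ab}=\xi^a\eta^bt^{\nu-p}d\xi\wedge d\eta$. The vector field $\xi\partial_\xi-\eta\partial_\eta$ kills $t$. So for $a\ne b$, contracting $\alpha_{ab}/(a-b)$ with it gives a primitive of $\alpha_{ab}$. For the diagonal terms we have
\[
d\bigl((\xi\eta)^at^\nu\xi\,d\eta\bigr)=(a+1)\,\alpha_{aa}+(a+1+\nu/p)\,\alpha_{a+1,a+1},
\]
and $(a+1+\nu/p)^{-1}\in p\Z_p$. By induction,
\[
\alpha_{aa}=\gamma_a\alpha_{00}+d\sum_{b<a}\gamma_{ab}(\xi\eta)^bt^\nu\xi\,d\eta,
\qquad\gamma_a\in p^a\Z_p,\quad\gamma_{ab}\in p^{a-b}\Z_p .
\]
After summing over the terms of $P$, both series of primitives converge on $\Omega$.
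\end{proof}

Let $\cF=\F_p^C$. It has the basis $x^ay^b$ with $0\le a,b\le p-2$. The \emph{type} of $x^ay^b$ is the vector $w=(w_1,\dots,w_{p-1})$ with
\[
w_\nu=\begin{cases}
1&\text{if }a+b-p+2\le\nu\le\min(a,b),\\
-1&\text{if }\max(a,b)<\nu\le a+b,\\
0&\text{otherwise.}\end{cases}
\]
Both $1$ and $-1$ occur $\min(a,b,p-1-a,p-1-b)$ times. So $\sum w_\nu=0$, and $w=0$ if and only if $ab=0$. A nonzero type determines $\{a,b\}$, through its last $1$ and its first $-1$. We grade $\cF$ by type. The functions of type $0$ are those of the form $f_1(x)+f_2(y)$. Let $\cF^i_\nu$ be spanned by the monomials with $1+w_\nu\ge i$, and put $R=\cO_K/\pi$.

\begin{prop}\label{hodge}
For $i=1,2$ the image of $\Fil^iH_\nu\cap\cO_K^C$ in $R^C$ is
\[
(1+\nu\varpi Q)\,(\cF^i_\nu\otimes R).
\]
The involutions $\tau_1,\tau_2,\tau_3$ preserve $\cO_F^C$. On its reduction $\cF$ they send $f$ to $f(-x,y)$, $f(x,-y)$, $-f(y,x)$ respectively.
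\end{prop}

\begin{proof}
By adjunction, $\Fil^2H_\nu$ consists of the forms $z^\nu P(x,y)\,dx\wedge dy/g$ with $\deg P\le p-2-\nu$. Let $P$ be a monomial. By \eqref{morse}, \eqref{zc} and Lemma~\ref{gauss}, the restriction of this form to the tube at $c=(x,y)$ is the class of $-t^{\nu-p}d\xi\wedge d\eta$ times an element of $\cO_K$ congruent to
\[
(1+\nu\varpi Q(c))\,(xy)^\nu P(x,y)\pmod\pi .
\]
That class does not depend on $c$. It is nonzero for $\nu\le p-2$, since restriction is injective on $H_\nu$. The functions $(xy)^\nu P$ are exactly the monomials with $w_\nu=1$. This proves the case $i=2$.

The space $\Fil^1H_\nu$ is the annihilator of $\Fil^2H_{p-\nu}$, and $\cF^1_\nu$ is the annihilator of $\cF^2_{p-\nu}$. Since $(1+(p-\nu)\varpi Q)^{-1}=1+\nu\varpi Q$ in $R^C$, the case $i=1$ follows.

Each $\tau_j$ permutes the tubes and preserves $t$, so it acts on $F^C$ by a monomial matrix. Apply Lemma~\ref{gauss} to the pull-back of $t^{1-p}d\xi\wedge d\eta$. By \eqref{morse} the nonzero entries lie in $\Z_p$, and are congruent to the sign by which $\tau_j$ multiplies $dx\wedge dy/(xy)$.
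\end{proof}

\subsection{Subrepresentations}
Call a subspace $U$ of $\cF$ or $\cF\oplus\cF$ \emph{closed} if it is graded by type and, for every $f\in U$ of type $w$, the components of $Qf$ of type different from $w$ lie in $U$. For an $F[G_K]$-submodule $V$ of $H$, let $\bar V\subset\cF$ be the reduction of $M(V)\cap\cO_F^C$. We use the same notation for submodules of $H\oplus H$. Note that $\dim\bar V=\dim_FV$.

\begin{prop}\label{closed}
The space $\bar V$ is closed. The $\nu$-th eigenspace $V_\nu$ of $M(V)\otimes K$ satisfies $\dim\Fil^iV_\nu=\dim(\bar V\cap\cF^i_\nu)$.
\end{prop}

\begin{proof}
We write the proof for $H$; it is identical for $H\oplus H$. Let $m=\dim\bar V$. The image of $V_\nu\cap\cO_K^C$ in $R^C$ is $\bar V\otimes R$ for every $\nu$, because every embedding of $\cO_F$ sends $\sigma-1$ into $\pi\cO_K$. Reducing modulo the maximal ideal $\mathfrak m$ of $\cO_K$ gives
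\begin{equation}\label{ineq}
\dim\Fil^iV_\nu\le\dim(\bar V\cap\cF^i_\nu).
\end{equation}
A basis of $\bar V$ adapted to the filtration shows that
\[
\sum_{i=1,2}\dim(\bar V\cap\cF^i_\nu)=\min_J\sum_{\mu\in J}(1+w_\nu(\mu)),
\]
where $J$ runs over the sets of $m$ monomials at which the Pl\"ucker coordinate of $\bar V$ is nonzero. For any fixed $J$, the sums on the right add up over $\nu$ to $(p-1)m$. By \eqref{wa}, so do the left hand sides of \eqref{ineq}. Hence \eqref{ineq} is an equality, and every $J$ attains the minimum for every $\nu$. The latter means that $\bar V$ is stable under the torus acting with weights $w$, so $\bar V$ is graded.

Now let $f\in\bar V$ have type $w$, and let $w'\ne w$ be another type. Both have sum $0$, so $w'_\nu<w_\nu$ for some $\nu$. Put $i=1+w_\nu$. By equality in \eqref{ineq}, $f$ lifts to $\Fil^iV_\nu\cap\cO_K^C$. By Proposition~\ref{hodge} there is $\tilde f\in\cF^i_\nu\otimes R$, congruent to $f$ modulo $\mathfrak m$, with $(1+\nu\varpi Q)\tilde f\in\bar V\otimes R$. So $\varpi$ kills the image of $Q\tilde f$ in the free $R$-module $(\cF/(\bar V+\cF^i_\nu))\otimes R$. By \eqref{varpi} this image vanishes modulo $\mathfrak m$, that is, $Qf\in\bar V+\cF^i_\nu$. As $\cF^i_\nu$ has no component of type $w'$, the $w'$-component of $Qf$ lies in $\bar V$.
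\end{proof}

\section{The N\'eron-Severi group}

Let $\cL$ be the space of functions $f$ of type $0$ with $Qf=0$. It contains the characteristic functions of the four lines $x=\pm1$, $y=\pm1$.

\begin{prop}\label{L}
Every closed subspace of $\cF$ of type $0$ lies in $\cL$, and $\dim\cL\le r$.
\end{prop}

\begin{proof}
If $f$ is in such a subspace, then $Qf$ has type $0$ and vanishes for $x=1$ and for $y=1$. Hence $Qf=0$.

For $p=3$ the functions of type $0$ form a space of dimension $3$. So let $p\ge5$, and put $I=\{2,\dots,\frac{p-1}2\}$. Consider the function $G=xyQ$ on $\F_p^2$. We shall invert the matrix $(G(x,y))_{x,y\in I}$. The polynomial
\[
\lambda(u)=\bigl((1+u)^p+(1-u)^p-2\bigr)/p
\]
has degree $p-1$. From \eqref{diff} and \eqref{modp2} we get, for $y\ne0$,
\[
G(x+1,y)-G(x-1,y)=y\bigl(\lambda(x/y)-\lambda(x)\bigr).
\]
Write $G(x,y)=\sum_uG(u,y)(1-(x-u)^{p-1})$. Then both sides are polynomials in $x$ of degree less than $p$, so we may differentiate:
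\[
\sum_{u\in\F_p}\kappa(x-u)G(u,y)=\lambda'(x/y)-y\lambda'(x),\qquad
\kappa(v)=(v+1)^{p-2}-(v-1)^{p-2}.
\]
On $\F_p$ we have $\lambda'(\pm1)=\pm1$, and $\lambda'=0$ elsewhere. Also $G(u,y)$ is odd in $u$ and vanishes for $u=0,\pm1$. Therefore the inverse of $(G(x,y))_{x,y\in I}$ is
\[
\Lambda(x,u)=\kappa(x-u)-\kappa(x+u)\qquad(x,u\in I).
\]

Now $\kappa(\pm1)=\frac12$, and $\kappa(v)=2/(1-v^2)$ otherwise. Since $(x-u)^2\ne(x+u)^2$, the entry $\Lambda(x,u)$ vanishes only if
\[
\{(x-u)^2,(x+u)^2\}=\{1,-3\}.
\]
This never happens for $x=u$, and it happens for at most one unordered pair in $I$.

Let $f_1(x)+f_2(y)\in\cL$. For any two signs, let $D_1$ and $D_2$ be the diagonal matrices with entries $f_1(\pm x)$ and $f_2(\pm x)$, $x\in I$. Then $D_1G+GD_2=0$, so $\Lambda D_1+D_2\Lambda=0$. Thus $f_1(\pm u)=-f_2(\pm x)$ whenever $\Lambda(x,u)\ne0$. The diagonal entries show that $f_1=-f_2$ on $\pm I$ and that $f_1$ is even there. For $p=7$ this gives $\dim\cL\le5$.

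For $p\ne7$ we have $|I|\ne2$, so the complete graph on $I$ stays connected when one edge is removed. Hence $f_1=-f_2$ is constant on $\pm I$, and $f$ is a combination of the four characteristic functions.
\end{proof}

Write $H=H_\alg\oplus T$, where $H_\alg$ is spanned by divisor classes and $T$ is its orthogonal complement.

\begin{prop}\label{NS}
\begin{enumerate}
\item The Picard number of $S$ is $2p^2-2p+2+r(p-1)$. Moreover $\bar H_\alg=\cL$ and $T^{G_K}=0$.
\item For $p\ge5$, $p\ne7$, the group $\NS(S)$ is generated by the exceptional curves and the $5p+3$ lines of section~\ref{curves}. Its determinant is
\[
-p^{3p-9}\bigl((p+1)(p-1)^2(p-3)\bigr)^{p-1}.
\]
\item For $p=7$ it is generated by these curves together with the $L_{\Phi_\omega,i}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V=H^{G_K}\supset H_\alg$. Here $\Fil^1$ is everything, so $\bar V$ is closed and of type $0$ by Proposition~\ref{closed}. Thus $\bar H_\alg\subset\bar V\subset\cL$. For (1) it remains to show $\dim_FH_\alg\ge r$. For $p=3$ this is \cite[Prop.~3.1]{KT}, so let $p\ge5$.

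Consider the $r$ polynomials $\Phi=x\pm1$, $y\pm1$ and, if $p=7$, $\Phi_\omega$. For each there is a point $c\in C$ at which it vanishes simply and the others do not vanish: take $(\mp1,3)$, $(3,\mp1)$ and $(2,3)$. Since
\[
g-(xy)^p\equiv-(x^p-x)(y^p-y)\pmod p,
\]
the functions $\xi=\Phi$, $\eta=(g-(xy)^p)/((xy)^p\Phi)$ and $t=z/(xy)$ give another \'etale chart of the form \eqref{model} at $c$. In it $L_{\Phi,i}$ is the curve $L_i$. Resolve this chart as in section~\ref{smooth}. Taking the degrees of the closure of a divisor on $E_1,\dots,E_{p-1}$ defines a homomorphism $\NS(S)\to\Z^{p-1}$. It kills every curve whose reduction avoids $c$.

Together these maps give a homomorphism $\NS(S)\to\Z^{r(p-1)}$ that kills $\NS_0$. By \eqref{deg} it sends the $L_{\Phi,i}$ with $1\le i<p$ to a basis. This proves (1). It also shows that the kernel is the saturation $\NS_0'$ of $\NS_0$, and that these $L_{\Phi,i}$ are a basis of $\NS(S)/\NS_0'$.

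Let $X$ be the smooth locus of the complex affine surface \eqref{xyz}. Then $\operatorname{Pic}X=\NS(S)/\NS_0$. The boundary curves are independent, so all units on $X$ are constant. By the Kummer sequence, $\NS_0'/\NS_0\cong\operatorname{Hom}(\pi_1(X),\Q/\Z)$. The complement of a nodal projective plane curve has abelian fundamental group \cite{De}. So the complement of $xyh=0$ in the affine plane has group $\Z^3$, and the cover $X\setminus\{z=0\}$ corresponds to the vectors with sum divisible by $p$. Filling in the three curves $z=0$ kills $p\Z^3$. Hence $\NS_0'/\NS_0\cong(\Z/p)^2$.

On $X$, the divisors of $x$ and $y$ are $p$ times the lines $x=z=0$ and $y=z=0$. By Kummer theory, $x^ay^b$ is a $p$-th power on $X$ only if $p$ divides $a$ and $b$. So these two lines generate $\NS_0'/\NS_0$, which proves the statements about generators.

Finally let $p\ne7$. The $p$ lines belonging to one $\Phi$ meet only in a singular point of $S_0$, and become disjoint on $S$. The only intersections among the $4p$ lines on $S$ lie above $(\pm1,\pm1)$. Thus $L_{\Phi,i}\cdot L_{\Phi',j}=\delta_{ij}\Gamma_{\Phi\Phi'}$, where $\Gamma$ is $1-p$ times the identity plus the adjacency matrix of a square. So $\det\Gamma=(p+1)(p-1)^2(p-3)$.

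The projection of $L_{\Phi,i}$ orthogonal to $\NS_0$ is $L_{\Phi,i}-\frac1p\sum_jL_{\Phi,j}$. For $1\le i<p$ these projections have Gram matrix $\Gamma\otimes(\delta_{ij}-\frac1p)$, of determinant $(\det\Gamma)^{p-1}p^{-4}$. By \eqref{triv}, $|\det\NS_0'|=p^{3p-5}$. The product of these two numbers is $|\det\NS(S)|$. The sign follows from the Hodge index theorem, the rank being even.
\end{proof}

\section{Further properties of $H^2(S)$}

For signs $\epsilon,\epsilon'$, let $T^{\epsilon\epsilon'}$ be the part of $T$ on which $\tau_1=\tau_2=\epsilon$ and $\tau_3=\epsilon'$. Let $T^0$ be the part on which $\tau_1=1$ and $\tau_2=-1$. These spaces are stable under $\Gal(\overline\Q/\Q)$, and
\begin{equation}\label{dec}
T\cong T^{++}\oplus T^{+-}\oplus T^{-+}\oplus T^{--}\oplus T^0\oplus T^0,
\end{equation}
the second copy of $T^0$ being $\tau_3T^0$. We write $\rho$ for any of the five labels.

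By Proposition~\ref{hodge}, the corresponding part $\cF^{\epsilon\epsilon'}$ of $\cF$ is spanned by the functions $x^ay^b-\epsilon'x^by^a$ with $(-1)^a=(-1)^b=\epsilon$. The part $\cF^0$ is spanned by the $x^ay^b$ with $a$ even and $b$ odd. In each $\cF^\rho$, every nonzero type occurs at most once.

For $p\ge5$ the four characteristic functions in $\cL$ contribute one dimension to each of $\cF^{++}$, $\cF^{+-}$, $\cF^0$. For $p=7$, the proof of Proposition~\ref{L} shows that a fifth generator of $\cL$ is
\[
\psi(x)-\psi(y)\in\cF^{++},\qquad\psi(\pm1)=0,\quad\psi(\pm2)=1,\quad\psi(\pm3)=-1 .
\]
For $p=3$, $\cL$ is spanned by $1,x,y$. With $n=(p-1)/2$ we obtain
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|ccccc|}\hline
\rho&++&+-&-+&--&0\\ \hline
\dim_FT^\rho&\binom n2-1&\binom{n+1}2-1&\binom n2&\binom{n+1}2&n^2-1\\ \hline
\end{array}
\end{equation}
except that $\dim_FT^{++}$ is $0$ for $p=3$ and $1$ for $p=7$.

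Form a directed graph whose vertices are the basis functions of $\cF^\rho$ of nonzero type. Draw an arrow $f\to f'$ if $f'$ occurs in $Qf$.

\begin{lemma}\label{graph}
Let $p\ge5$ and $(p,\rho)\ne(7,-+)$. Then every vertex can be reached from every other vertex.
\end{lemma}

\begin{proof}
Read exponents modulo $p-1$, and call $a+b$ the degree of the vertex $(a,b)$.

Suppose $\rho$ is $+-$, $--$ or $0$. By \eqref{cij} with $e=2$, all $c_{ij}$ with $i+j\equiv-2$ are congruent to $\frac16$. So every vertex of degree $\delta$ points to every vertex of degree $\delta-2$. All degrees of the relevant parity occur, except for $(p,\rho)=(5,+-)$, where there is only one vertex. This settles these cases.

Suppose $\rho$ is $++$ or $-+$. For $p\le7$ there is at most one vertex, outside the excluded case. Let $p\ge11$. Every even degree $\delta$ occurs, since the conditions $a\ne0$, $a\neq\delta$ and $2a\ne\delta$ exclude at most four of the $n\ge5$ values of $a$. If $a'+b'=a+b-e$ with $e=4$ or $6$, the coefficient of $x^{a'}y^{b'}$ in $Q\cdot(x^ay^b-x^by^a)$ is
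\[
-\frac{\beta_e}{e!}\bigl(\varphi_e(i)-\varphi_e(i')\bigr),\qquad i\equiv a'-a,\quad i'\equiv b'-a,\quad 0\le i,i'\le p-3 .
\]
For $e=4$ this is a unit times $(i-i')(i+i'+5)$. The first factor is nonzero because $a'\ne b'$. The second vanishes modulo $p$ only if $i+i'=p-5$. As $i+i'\equiv b-a-4\bmod(p-1)$, this would force $a=b$. So every vertex of degree $\delta$ points to every vertex of degree $\delta-4$. This suffices if $p\equiv3\bmod4$.

If $p\equiv1\bmod4$, we must still join the two classes of degrees modulo $4$ in both directions. Now $p\ge13$ and $\beta_6$ is a unit. We have
\[
\varphi_6(2)-\varphi_6(0)=720,\qquad\varphi_6(4)-\varphi_6(0)=2^3\cdot3\cdot11^2 .
\]
Hence there are arrows $(a,a+8)\to(a,a+2)$ and $(a,a+10)\to(a,a+4)$, where in each case $a$ has the required parity and avoids the three values that make an exponent zero. These go between the two classes in opposite directions.
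\end{proof}

\begin{prop}\label{irr}
If $(p,\rho)\ne(7,-+)$, then $T^\rho$ is zero or an absolutely irreducible $F$-linear representation of $G_K$. For $p=7$, the space $T^{-+}\otimes\overline\Q_p$ is, over some number field, a sum of characters given by Jacobi sums.
\end{prop}

\begin{proof}
For $p=3$ we have $\dim_FT=1$, so let $p\ge5$. The reduction $\bar T$ is orthogonal to $\bar H_\alg=\cL$ for $\langle\ ,\ \rangle$. This form is nondegenerate on $\cL$. Indeed, the Gram matrix of the four characteristic functions has eigenvalues $1,-1,-1,-3$, and for $p=7$ the fifth generator is orthogonal to them and has norm $48$. Hence $\bar T\cap\cL=0$. By Proposition~\ref{L},
\begin{equation}\label{none}
\bar T\text{ contains no nonzero closed subspace of type }0 .
\end{equation}

Let $V\subset T^\rho$ be a nonzero $F[G_K]$-submodule. By Proposition~\ref{closed} and \eqref{none}, $\bar V$ contains a vertex. By Lemma~\ref{graph} it contains all of them. So $\bar T^\rho/\bar V$ has type $0$. By the dimension formula in Proposition~\ref{closed}, $\Fil^1$ is everything for $T^\rho/V$, and so $G_K$ acts trivially on this quotient. But $T$ is self-dual over $\Q_p$ and $T^{G_K}=0$. Hence $V=T^\rho$, and $T^\rho$ is irreducible.

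For absolute irreducibility we must show $\operatorname{End}_{F[G_K]}T^\rho=F$. Let $\theta$ be an endomorphism preserving the lattice $M(T^\rho)\cap\cO_F^C$, and let $\bar\theta$ be its reduction. Apply Proposition~\ref{closed} to the graph of $\theta$ in $H\oplus H$. It shows that $\bar\theta$ preserves types and commutes with the components of multiplication by $Q$ between distinct types. By Lemma~\ref{graph}, $\bar\theta$ multiplies all vertices by one scalar $\gamma$. The image of $\bar\theta-\gamma$ is then closed and of type $0$, so it is zero by \eqref{none}. The endomorphisms preserving the lattice form an $\cO_F$-lattice in $\operatorname{End}_{F[G_K]}T^\rho$ whose reduction embeds in $\operatorname{End}\bar T^\rho$. We have just seen that it has rank $1$.

Finally let $p=7$. The space $T^{-+}$ is fixed by $\tau_1\tau_2$ and $\tau_3$. The quotient of $S$ by these involutions is birational to
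\[
z^7=v\,(u^3+4v^2u+\tfrac{64}{27}),\qquad u=x^2+y^2-\tfrac73,\quad v=xy .
\]
This equation has four monomials with affinely independent exponents, so the quotient is dominated by a Fermat surface \cite{Sh}. Over a number field, $T^{-+}$ therefore embeds in the cohomology of that surface, which is a sum of Jacobi sum characters \cite{We}.
\end{proof}

\section{Counting points and the zeta function}

Call a prime $\ell>p+1$ \emph{good} if the curves $x=0$, $y=0$, $h=0$ and the line at infinity are still smooth with normal crossings modulo $\ell$. All but finitely many primes are good; for $p=3$, all $\ell\ge5$ are. At a good prime the singularities of $S_0$ keep the form $\xi\eta=z^p$ and no new ones appear, so $S$ has good reduction.

For a power $q$ of a good prime, put $r(q)=r$ if $p\ne7$, and $r(q)=4+\left(\frac{-3}q\right)$ if $p=7$. For a separable polynomial $f$, write $\zeta_f$ for the product of the Dedekind zeta functions of the factors of $\Q[u]/(f)$. Euler factors at primes that are not good are omitted throughout.

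\begin{prop}\label{alg}
The trace of the $q$-Frobenius on $H_\alg$ is $r(q)(\gcd(p,q-1)-1)$. The Artin $L$-function of $\NS(S)$ is
\[
L_\alg=\zeta_{u^{p+1}-1}\cdot\bigl(\zeta_{B_p}^2/\zeta_\Q\bigr)^{p-1}\cdot
\begin{cases}\zeta_{\Q(\mu_p)}^{\,r}&\text{if }p\ne7,\\[2pt]
\zeta_{\Q(\mu_7)}^3\,\zeta_{\Q(\mu_{21})}&\text{if }p=7.\end{cases}
\]
\end{prop}

\begin{proof}
The lines at infinity are permuted like $\mu_{p+1}$, which gives the first factor. The two ends of an exceptional chain correspond to different components of $xyh=0$, each defined over $\Q$. So the exceptional curves are permuted like $p-1$ copies of the set of singular points, described in section~\ref{sing}. This gives the second factor.

It remains to consider $(\NS(S)/\NS_0)\otimes\Q$. For each linear $\Phi$, the $L_{\Phi,i}$ are permuted like $\mu_p$, and their sum vanishes in this quotient. The permutation representation on $\mu_p$ modulo its sum is the regular representation of $\Gal(\Q(\mu_p)/\Q)$, with trace $\gcd(p,q-1)-1$. By Proposition~\ref{NS} we get four copies of it for $p\ge5$. For $p=3$ the matrix $\Gamma$ has rank $3$, and we get three copies.

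For $p=7$, the divisor of $z-\zeta^ixy$ and \eqref{seven} show that $L_{\Phi_{\omega^2},i}=-L_{\Phi_\omega,i}$ modulo lines and $\NS_0$. So the fifth copy is twisted by the character of $\Q(\sqrt{-3})$.
\end{proof}

Let $L^\rho(s)$ be the $L$-series of the representation $T^\rho(-1)$ of $\Gal(\overline\Q/\Q)$. Its Euler factors have rational coefficients, by the Lefschetz formula for Frobenius composed with the symmetries. Since the Galois group permutes the eigenspaces of $\sigma$ transitively, $L^\rho$ is also the $L$-series of $T^\rho(-1)$ as an $F$-linear representation of $\Gal(\overline\Q/\Q(\mu_p))$.

\begin{theorem}\label{main}
Let $p$ be an odd prime.
\begin{enumerate}
\item If $q$ is a power of a good prime, the number of solutions of \eqref{xyz} in $\F_q^3$ is
\[
q^2+r(q)\bigl(\gcd(p,q-1)-1\bigr)q+a_q,
\]
where $a_q$ is the trace of Frobenius on $T(-1)$. In particular
\[
|a_q|\le(p-1)\bigl((p-1)^2-r\bigr)q .
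\]
\item The Hasse-Weil zeta function of $S$ over $\Q$ is
\[
\zeta_\Q(s)\,\zeta_\Q(s-2)\,L_\alg(s-1)\cdot L^{++}(s)\,L^{+-}(s)\,L^{-+}(s)\,L^{--}(s)\,L^0(s)^2,
\]
with $L_\alg$ as in Proposition~\ref{alg}. The degree of $L^\rho$ over $\Q(\mu_p)$ is $\dim_FT^\rho$, as listed at \eqref{table}.
\item Each nonzero $T^\rho$ is absolutely irreducible over every number field containing $\mu_p$, with the single exception of $T^{-+}$ for $p=7$, which splits into Jacobi sum characters.
\item The Frobenius eigenvalues on $H^2(S)$ are given by Hecke characters of some number field if and only if $p=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
The odd cohomology of $S$ vanishes, so (2) follows from \eqref{dec} and Proposition~\ref{alg}. For the same reason, $\#S(\F_q)$ is $1+q^2+a_q$ plus $q$ times the trace on $\NS(S)$. The locus at infinity consists of one point, together with $q$ further points for each rational line. Resolving a rational singular point adds $(p-1)q$ points. So passing to the affine surface removes $1$ and exactly the contribution of $\NS_0$. This gives (1), the bound being Deligne's.

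The field $K$ could be taken arbitrarily large, so every open subgroup of $\Gal(\overline\Q/\Q(\mu_p))$ contains one of the groups $G_K$. Thus (3) follows from Proposition~\ref{irr}.

For $p\ge5$ we have $\dim_FT^0\ge3$. By (3), the semisimplification of $H^2$ is then not abelian over any number field, and by Chebotarev's theorem its Frobenius eigenvalues cannot be those of a sum of characters. For $p=3$ the only nonzero piece is the $F$-line $T^{--}$. Its Hecke character, and the associated cusp form of weight $3$ and level $48$, are those found in \cite[\S6]{KT}.
\end{proof}

\end{document}
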